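\documentclass[12pt]{article}

\usepackage{amsmath,amsfonts}

\newcommand{\tr}{\operatorname{tr}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\nb}{\bar n}

\begin{document}

\begin{center}
{\Large {\bf PHOTON COUNTING STATISTICS FROM MULTIPHOTON STATES, AND THE LIMITS OF THE DEDUCTION}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{flushleft}
{\it Key Words:} photon molecules, radiation law, photon counting, infinite divisibility.
\end{flushleft}

\begin{abstract}
One gas of independent multiphoton molecules yields, besides Planck's formula, the exact joint statistics of any two photon counters in black body radiation. For three counters this is in general impossible. If only means and covariances are required, independent molecules always suffice for four counters and can fail for five.
\end{abstract}

\vfill
\pagebreak

{\Large{\bf 1.}} Einstein showed in 1909 \cite{Ein} that Planck's formula
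\begin{equation}\label{planck}
I(\nu,T)=\frac{8\pi h\nu^3}{c^3}\,\frac{1}{e^{h\nu/kT}-1}
\end{equation}
fixes the fluctuations of the radiation as well as its mean. For the number $Y$ of quanta in $Z$ modes of the same frequency,
\begin{equation}\label{fluct}
{\rm Var}\,Y=\av{Y}+\av{Y}^2/Z .
\end{equation}
Independent light quanta account for the first term only. Wolfke, de Broglie and Bothe \cite{old} proposed to retain independence by grouping the quanta in ``molecules'' of energy $nh\nu$. Boya, Duck and Sudarshan \cite{BDS} deduced (\ref{planck}) from independent multiphoton states, and Varr\'o \cite{Var} later obtained the whole distribution of the photon number of a mode from a Poisson gas of molecules.

These results concern the occupation numbers of the modes. A counter with a finite size, a time gate or a polarizer does not measure those numbers. It responds to superpositions of modes, and two counters generally respond to different superpositions.

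One may then ask how much of what the counters record can be obtained from independent molecules. In this letter we find the largest number of arbitrary linear counters for which it can always be done. It is {\it two} for the complete statistics, and {\it four} for the statistics at the level of (\ref{fluct}).

The deduction for two counters uses a theorem of Hein\"avaara on pairs of matrices \cite{Hei}. We leave the comparison with earlier work, in optics and in probability, to the last section.

\bigskip
{\Large{\bf 2.}} We number the modes of the cavity so that $\nu_1\le\nu_2\le\dots$, and put
\[
x_j=\exp(-h\nu_j/kT),\qquad \nb_j=\frac{x_j}{1-x_j},\qquad \sum_j\nb_j<\infty .
\]
We take the molecular hypothesis in this form \cite{old,Var}: {\it the numbers of $n$-photon molecules in the modes $j$ are independent Poisson variables, with means $x_j^n/n$} ($n=1,2,\dots$). The photon number of a mode then has the generating function
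\begin{equation}
\exp\sum_{n\ge1}\frac{x^n}{n}(z^n-1)=\frac{1-x}{1-xz}.
\end{equation}
This is the distribution $(1-x)x^n$ of the multiphoton states of \cite{BDS}. Its mean, multiplied by $h\nu$ and by the density of modes $8\pi\nu^2/c^3$, is (\ref{planck}).

A system of $m$ linear counters is described by positive operators $E_1,\dots,E_m$ on the one-photon space, with $E=\sum_aE_a\le1$. A photon in the state $\psi$ is registered by counter $a$ with probability $\av{\psi|E_a|\psi}$. The $E_a$ need not commute with each other or with the energy, so any arrangement of apertures, gates, filters, polarizers and beam splitters is allowed.

Let $Y_a$ be the counts, $X={\rm diag}(x_j)$ and $N={\rm diag}(\nb_j)$. The generating function $G(z)=\av{\prod_a z_a^{Y_a}}$ is the thermal average of the second quantization of $1-F$, where $F=\sum_a(1-z_a)E_a$. The second quantization of an operator $M$ has trace $1/\det(1-M)$ in Fock space. This gives the usual counting formula for chaotic light \cite{MW},
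\begin{equation}\label{G}
G(z)=\frac{\det(1-X)}{\det[1-X(1-F)]}=\frac{1}{\det[1+\sum_a(1-z_a)A_a]},
\end{equation}
with $A_a=N^{1/2}E_aN^{1/2}$. Expanding $\log G$ around $z_a=1$ we have
\begin{gather}
\av{Y_a}=\tr A_a,\qquad {\rm Cov}(Y_a,Y_b)=\delta_{ab}\tr A_a+\tr A_aA_b,\label{cov}\\
\kappa\equiv\av{\Delta Y_1\,\Delta Y_2\,\Delta Y_3}=2\,{\rm Re}\tr A_1A_2A_3 ,\label{kappa}
\end{gather}
where $\Delta Y_a=Y_a-\av{Y_a}$. These are the statistics that the molecules have to reproduce.

We say that the counts admit a {\it molecular description} if the vector $Y=(Y_1,\dots,Y_m)$ is distributed as a sum $\sum_jY^{(j)}$ of independent vectors with non-negative components, one for each mode, and if each mode supplies its {\it Planck share}:
\begin{equation}\label{share}
\av{Y^{(j)}_1+\dots+Y^{(j)}_m}=\nb_j\av{j|E|j}.
\end{equation}
Some condition like (\ref{share}) is needed, or all the counts could be attributed to one mode. Otherwise the definition is very wide. It covers the multiphoton states of \cite{BDS} and both the Poisson and the binary molecules of \cite{Var}, with any rule by which they act independently on the counters and supply the right means. Our results are the following.

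\medskip
{\bf (I)} {\it For any two counters there are numbers $\eta_{j,n}\in[0,1]$ and probability measures $\rho_n$ on $[0,1]$ such that the following rule, applied independently to each molecule of the gas, gives exactly the distribution (\ref{G}) and the shares (\ref{share}). A molecule of $n$ photons in mode $j$ is absorbed whole with probability $\eta_{j,n}$, and otherwise gives no count. If absorbed, it draws a number $u$ from $\rho_n$, and each of its photons goes independently to the first counter with probability $u$ and to the second with probability $1-u$.}

\medskip
{\bf (II)} {\it At any temperature, take an equilateral triangle of side $r\ge15\hbar c/kT$. The photon numbers in three sufficiently small balls around its vertices admit no molecular description in a sufficiently large periodic cavity.}

\medskip
{\bf (III)} {\it For any $m\le4$ counters there is a molecular description with the correct means and covariances. For five counters behind polarizers there may be none.}

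\bigskip
{\Large{\bf 3.}} We begin with (I). Put $C=A_1+A_2=N^{1/2}EN^{1/2}$, so that $0\le C\le N$, and define
\[
Q_a=(1+C)^{-1/2}A_a(1+C)^{-1/2},\qquad Q=Q_1+Q_2=\frac{C}{1+C}.
\]
These are positive operators of finite trace, and $\|Q\|<1$. We assume $Q\ne0$, since otherwise there are no counts. From
\[
1+\sum_a(1-z_a)A_a=(1+C)^{1/2}(1-z_1Q_1-z_2Q_2)(1+C)^{1/2}
\]
we get, for $0\le z_1,z_2\le1$,
\begin{equation}\label{logG}
\log G=\sum_{n\ge1}\frac1n\left[\tr(z_1Q_1+z_2Q_2)^n-\tr Q^n\right].
\end{equation}
Two things must be shown: that the gas can supply $\tr Q^n/n$ molecules of size $n$, with the right share from every mode, and that these can be divided between the counters with positive probabilities.

For the first, we remove the modes one at a time, starting with the most populated. Let $C_j$ be the compression of $C$ to the modes $j,j+1,\dots$. Since $C\le N$ and the $\nb_j$ do not increase, $\|C_j\|\le\nb_j$. The operator $C_{j+1}$ is a compression of $C_j$ of codimension one. By the min-max principle, the eigenvalues $\lambda_i$ of $C_j$ and $\lambda_i'$ of $C_{j+1}$ interlace:
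\[
\nb_j\ge\lambda_1\ge\lambda_1'\ge\lambda_2\ge\lambda_2'\ge\dots\ge0 .
\]
The function $\phi_n(\lambda)=[\lambda/(1+\lambda)]^n$ is increasing, and $\phi_n(\nb_j)=x_j^n$. Therefore
\[
0\le\tr\phi_n(C_j)-\tr\phi_n(C_{j+1})\le\phi_n(\lambda_1)\le x_j^n ,
\]
and the numbers
\begin{equation}\label{eta}
\eta_{j,n}=x_j^{-n}\left[\tr\phi_n(C_j)-\tr\phi_n(C_{j+1})\right]
\end{equation}
are probabilities.

We now sum (\ref{eta}) in both ways. The sum over modes telescopes, because $\tr\phi_n(C_j)\le\tr C_j\to0$, and gives
\begin{equation}\label{sumj}
\sum_j\frac{x_j^n}{n}\,\eta_{j,n}=\frac1n\tr\phi_n(C)=\frac1n\tr Q^n .
\end{equation}
For the sum over sizes we use $\sum_n\phi_n(\lambda)=\lambda$:
\begin{equation}\label{sumn}
\sum_n n\,\frac{x_j^n}{n}\,\eta_{j,n}=\tr C_j-\tr C_{j+1}=\nb_j\av{j|E|j}.
\end{equation}
So the absorbed molecules have the required abundances, and (\ref{share}) holds.

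For the division between the counters we need the theorem of Hein\"avaara \cite{Hei}. {\it If $B_1,B_2$ are Hermitian matrices, there is a positive measure $\mu$ on $\mathbb R^2$ such that, for all real $s_1,s_2$ and every measurable $f$ with $f(t)/t$ locally integrable,}
\begin{equation}\label{H}
\begin{gathered}
\tr\tilde f(s_1B_1+s_2B_2)=\int f(s_1y_1+s_2y_2)\,d\mu(y),\\
\tilde f(t)\equiv\int_0^1\frac{1-\tau}{\tau}f(\tau t)\,d\tau .
\end{gathered}
\end{equation}
{\it If $B_a\ge0$, then $\mu$ is supported in $y_a\ge0$.}

Suppose first that $Q_1,Q_2$ are finite matrices, and take $B_a=Q_a$. For $f(t)=t^n$ we have $\tilde f(t)=t^n/n(n+1)$. The measure $n(n+1)(y_1+y_2)^n\,d\mu$ thus lies in the positive quadrant and has total mass $\tr Q^n$. Normalize it, and let $\rho_n$ be the resulting distribution of $u=y_1/(y_1+y_2)$. Then (\ref{H}) reads
\begin{equation}\label{split}
\tr(z_1Q_1+z_2Q_2)^n=\tr Q^n\int_0^1[uz_1+(1-u)z_2]^n\,d\rho_n(u).
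\end{equation}
For infinitely many modes, apply this to the compressions of $Q_1,Q_2$ to the first $d$ modes. They converge in trace norm as $d\to\infty$. The probability measures on $[0,1]$ are weakly compact, so a limit point of the $\rho_n$ satisfies (\ref{split}).

Now let the gas act by the rule in (I). By (\ref{sumj}), the numbers of absorbed molecules of the various sizes are independent Poisson variables with means $\tr Q^n/n$. The integral in (\ref{split}) is the generating function of the counts due to one such molecule. The total counts have therefore the generating function
\[
\exp\sum_{n\ge1}\frac{\tr Q^n}{n}\left\{\int_0^1[uz_1+(1-u)z_2]^n\,d\rho_n(u)-1\right\},
\]
which is $G$, by (\ref{logG}) and (\ref{split}). This proves (I).

The familiar cases are contained in it. From (\ref{sumn}) and $0\le\eta_{j,n}\le1$ follows $|\eta_{j,1}-\av{j|E|j}|\le\nb_j$. In the Wien limit we are thus left with single quanta, absorbed with the ordinary efficiency. At any density, (\ref{sumj}) gives for the variance of the total count $\sum_n n\tr Q^n=\tr C+\tr C^2$, which is (\ref{fluct}) for an arbitrary counter.

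The gas is the same for all pairs of counters, but the rule depends on the pair and on the mean occupations. A dependence on the occupations is to be expected, since (\ref{cov}) contains the cross terms $\nb_i\nb_j|\av{i|E|j}|^2$. Note also that (\ref{share}) fixes what a mode gives to the two counters together, and does not prescribe its contribution to each.

\bigskip
{\Large{\bf 4.}} If we now add a third counter, independence imposes an inequality. Let $Y=\sum_jY^{(j)}$ with independent non-negative terms, each having mean total count at most $\epsilon$. The third cumulant $\kappa$ is additive, and one term $W=Y^{(j)}$ contributes
\[
\av{W_1W_2W_3}+2\av{W_1}\av{W_2}\av{W_3}-\sum_{\rm cyclic}\av{W_1W_2}\av{W_3}
\;\ge\;-\epsilon\sum_{\rm cyclic}\av{W_1W_2}.
\]
Since $\sum_jY_a^{(j)}Y_b^{(j)}\le Y_aY_b$, we obtain
\begin{equation}\label{ineq3}
\kappa\ge-\epsilon\,\av{Y_1Y_2+Y_2Y_3+Y_3Y_1}.
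\end{equation}
A Poisson gas of any species whatever can be divided into arbitrarily dilute independent gases, so for it $\kappa\ge0$.

We test (\ref{ineq3}) on partial volumes, the setting of Einstein's argument. Take a periodic cube of side $L$, with wave vectors ${\bf q}\ne0$ and two transverse polarizations. Write $\ell=\hbar c/kT$, so that $\nb(q)=1/(e^{\ell q}-1)$. The counter of photons in a region $D_a$ is $E_a=P\chi_aP$, where $\chi_a$ is the indicator function of $D_a$ and $P$ projects the vector fields on these modes \cite{Man}. For disjoint regions $\sum_aE_a\le1$.

If each of the three regions has volume $V$, the Planck share of a mode is $3V\nb(q)/L^3$. As $\nb(q)\le1/\ell q$ and $q\ge2\pi/L$, we may take $\epsilon=3V/(2\pi\ell L^2)$.

The kernel of $N$ is a Riemann sum for the $3\times3$ matrix
\begin{equation}\label{J}
J({\bf r})=\int\frac{d^3q}{(2\pi)^3}\,\nb(q)\,(1-\hat{\bf q}\hat{\bf q})\,e^{i{\bf q}\cdot{\bf r}} .
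\end{equation}
It converges to $J$ uniformly on bounded sets as $L\to\infty$, because $\nb$ decays exponentially and the modes with $q<q_0$ contribute $O(q_0^2)$ uniformly in $L$. The means $\av{Y_a}$ stay bounded, and $\av{Y_aY_b}\le2\av{Y_a}\av{Y_b}$ for $a\ne b$ by (\ref{cov}). The right side of (\ref{ineq3}) therefore tends to zero, while by (\ref{kappa})
\begin{equation}\label{triple}
\kappa\to2\int_{D_1}\!\int_{D_2}\!\int_{D_3}
\tr\left[J({\bf r}_1-{\bf r}_2)J({\bf r}_2-{\bf r}_3)J({\bf r}_3-{\bf r}_1)\right]d^3r_1\,d^3r_2\,d^3r_3 .
\end{equation}
Since $J$ is continuous, (II) follows if the integrand is negative at the vertices of the triangle.

Expand $\nb(q)=\sum_ne^{-n\ell q}$. The term with $n\ell=b$ contributes to $J$ the matrix $\nabla\nabla\varphi-(\nabla^2\varphi)\,1$, where
\[
\varphi(r)=\int\frac{d^3q}{(2\pi)^3}\frac{e^{-bq}}{q^2}\,e^{i{\bf q}\cdot{\bf r}}=\frac{\arctan(r/b)}{2\pi^2r}.
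\]
Its eigenvalue along ${\bf r}$ is $-2\varphi'/r$, and across ${\bf r}$ it is $-\nabla^2\varphi+\varphi'/r$. Differentiation gives $-2\varphi'/r=g(b/r)/\pi^2r^3$ and $-\nabla^2\varphi=p(b/r)/\pi^2r^3$, with
\[
g(v)=\arctan\frac1v-\frac{v}{1+v^2},\qquad p(v)=\frac{v}{(1+v^2)^2}.
\]
Putting $\delta=\ell/r$ we have
\begin{equation}\label{Jab}
\begin{gathered}
J({\bf r})=\frac{\alpha\,\hat{\bf r}\hat{\bf r}+\beta\,(1-\hat{\bf r}\hat{\bf r})}{\pi^2\ell r^2},\\
\alpha=\delta\sum_{n\ge1}g(n\delta),\qquad \beta=\delta\sum_{n\ge1}p(n\delta)-\frac{\alpha}{2}.
\end{gathered}
\end{equation}

The function $g$ is the derivative of $v\arctan(1/v)$, so its integral over $v>0$ is $1$. It decreases from $\pi/2$ to $0$, since $g'=-2/(1+v^2)^2$. The function $p$ has integral $1/2$; it rises from $0$ to a maximum smaller than $1/3$, and then falls to $0$. Comparing the sums with the integrals,
\[
1-\frac{\pi\delta}{2}\le\alpha\le1,\qquad |\beta|\le\left(\frac13+\frac\pi4\right)\delta .
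\]
For $\delta\le1/15$ this gives $\alpha>0.89$ and $|\beta|<0.075$, hence $|\beta|\le\alpha/11$.

Omit the positive denominator in (\ref{Jab}). The direction normal to the triangle contributes $\beta^3$ to the trace in (\ref{triple}). In the plane of the triangle the three factors are $\frac12(\alpha+\beta)+\frac12(\alpha-\beta)\sigma_a$, where $\sigma_a$ is the reflection that fixes the direction of side $a$. We have $\tr\sigma_a=\tr\sigma_1\sigma_2\sigma_3=0$, and $\tr\sigma_a\sigma_b=-1$ for $a\ne b$. The trace is then
\begin{equation}
\beta^3-\frac18(\alpha+\beta)(\alpha^2-10\alpha\beta+\beta^2)\le\alpha^3\left(\frac1{1331}-\frac{10}{968}\right)<0 .
\end{equation}
This proves (II).

The sign is due to the transversality of light. For scalar waves the kernel would be a sum of the positive terms $p$, and $\kappa$ would be positive. Feynman's picture of a Bose gas as a gas of closed rings with positive weights \cite{Fey} thus has no counterpart for photons counted in volumes: they do not form a Poisson gas of clusters.

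\bigskip
{\Large{\bf 5.}} There remains the more modest aim of the old molecular theories, namely the fluctuations of second order. The matrix $T_{ab}=\tr A_aA_b$ in (\ref{cov}) is positive semidefinite and has non-negative entries. For $m\le4$, every such matrix is a finite sum of matrices $vv^{\rm T}$ with non-negative vectors $v$ \cite{MM}. So we can write
\[
T_{ab}=\sum_sc_s\,u_a^{(s)}u_b^{(s)},\qquad c_s>0,\quad u_a^{(s)}\ge0,\quad\sum_au_a^{(s)}=1 .
\]

Let $C=\sum_aA_a$, and choose an integer $n\ge2$ with $n-1\ge\|C\|$. For each $s$ take a Poisson number of $n$-photon molecules, with mean $c_s/n(n-1)$, whose photons fall independently on counter $a$ with probability $u^{(s)}_a$. Together they give the means
\[
M_a=\frac{\sum_bT_{ab}}{n-1}=\frac{\tr A_aC}{n-1}\le\tr A_a
\]
and the covariances $\delta_{ab}M_a+T_{ab}$. Independent Poisson counts of single photons, with means $\tr A_a-M_a$, bring these to (\ref{cov}). Finally, assign every molecule and single photon independently to mode $j$ with probability $\av{j|C|j}/\tr C$. The contributions of the modes are then independent and obey (\ref{share}). This proves the first half of (III). Unlike (I), it uses a gas adapted to the counters.

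For five counters there is a new inequality. With indices taken modulo 5, consider Horn's form \cite{HN},
\[
H(W)=\Big(\sum_aW_a\Big)^2-4\sum_aW_aW_{a+1}.
\]
It is non-negative when all $W_a\ge0$. Indeed, if we number cyclically so that $W_5$ is the least, then $W_5W_1\le W_4W_1$, and so
\[
\sum_aW_aW_{a+1}\le(W_1+W_3+W_5)(W_2+W_4)\le\frac14\Big(\sum_aW_a\Big)^2 .
\]
Define
\[
S={\rm Var}\Big(\sum_aY_a\Big)-4\sum_a{\rm Cov}(Y_a,Y_{a+1}).
\]
This is additive over independent terms. A term $W$ contributes $\av{H(W)}-H(\av W)\ge-(\sum_a\av{W_a})^2$. With $\epsilon$ as before, we obtain
\begin{equation}\label{ineq5}
S\ge-\epsilon\sum_a\av{Y_a}.
\end{equation}

Select now from the radiation one wave packet travelling along an axis of the cube, with both polarizations. Divide it equally among $m$ arms, and put in arm $a$ a linear polarizer at the angle $\theta_a=\pi a/m$, followed by a counter. That is,
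\[
E_a=\frac1m|\theta_a\rangle\langle\theta_a|,\qquad|\theta\rangle=\sum_qc_q|q,\theta\rangle,\qquad\sum_q|c_q|^2=1 .
\]
We take equal $c_q$ for the axial modes in a fixed band $0<\nu'\le\nu\le\nu''$, and zero outside. The number of these modes grows like $L$, so the Planck shares are $O(1/L)$. Each counter has the mean count $w=\sum_q|c_q|^2\nb(q)/m$, and $\av{\theta|N|\theta'}=mw\cos(\theta-\theta')$. Hence
\[
{\rm Cov}(Y_a,Y_b)=w\,\delta_{ab}+w^2\cos^2(\theta_a-\theta_b).
\]
For $m=5$, using $\sum_{a,b}\cos^2(\theta_a-\theta_b)=25/2$ and $\cos^2(\pi/5)=(3+\sqrt5)/8$,
\begin{equation}
S=5w\left[1-\frac{\sqrt5-2}{2}\,w\right].
\end{equation}
The bracket is negative for $w>2(\sqrt5+2)=8.47\dots$. Since $\nb>kT/h\nu-1/2$, any band with $h\nu''\le kT/43$ has $w>8.5$. Then (\ref{ineq5}) is violated for large $L$, and (III) is proved. In the Rayleigh-Jeans region, the wave term of the fluctuations cannot in general be attributed to independent molecules.

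The same apparatus with $m=3$ gives, from (\ref{kappa}),
\[
\kappa=2w^3\cos^2\frac\pi3\,\cos\frac{2\pi}3=-\frac{w^3}{4}.
\]
For large $L$ this violates (\ref{ineq3}) in every band and at every temperature, so the limit of two counters does not depend on the idealized volume counters of (II). Both counterexamples persist if further counters are added.

\bigskip
{\Large{\bf 6.}} The Poisson gas of Section 2 is old \cite{old}. Its statistics were worked out in \cite{Var} and in the cluster description of Ilyin \cite{Ily}, and Lestone \cite{Les} obtained the Hanbury Brown-Twiss cross correlation from a semi-classical clustering of photons. We go beyond these treatments and \cite{BDS} in three respects:
\begin{enumerate}
\item The complete joint distribution of two arbitrary, non-commuting counters is obtained, with every mode giving its Planck share.
\item No independent multiphoton entities of any kind, with these shares, can do the same for all sets of three counters.
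\item For means and covariances the corresponding boundary is located between four and five counters.
\end{enumerate}

Several ingredients come from other fields. The positivity of the coefficients in (\ref{split}) is the Lieb-Seiringer form of the Bessis-Moussa-Villani conjecture, first proved by Stahl \cite{Sta}; the representation by a measure is Hein\"avaara's. That three Gaussian intensities need not be infinitely divisible is classical \cite{GB}, and the three polarizers are an optical instance of it. The matrix $\cos^2(\theta_a-\theta_b)$ of the five polarizers is a known example of a Gram matrix of positive operators that is not a Gram matrix of non-negative vectors \cite{LP}. What we add is their use for the radiation problem, together with the absorption law (\ref{eta}), the inequalities (\ref{ineq3}) and (\ref{ineq5}), and the sign of (\ref{triple}).

We close with the classical counterpart of (I). Basse-O'Connor, Pedersen and Rohde \cite{BPR} left open whether any two quadratic forms in a Gaussian vector are jointly infinitely divisible. Shanbhag \cite{Sha} had proved this for one square paired with a sum of squares, and they conjectured it for two sums of two squares. The answer is affirmative in general.

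Let $\xi$ be a standard real Gaussian vector and let $B_1,B_2$ be real symmetric matrices. The characteristic function of $\frac12(\xi\cdot B_1\xi,\;\xi\cdot B_2\xi)$ is $\Phi(s)=\det(1-is_1B_1-is_2B_2)^{-1/2}$. Take in (\ref{H})
\[
f(t)=(1-it)^{-2}-1=\int_0^\infty(e^{i\tau t}-1)\,\tau e^{-\tau}d\tau .
\]
Then $\tilde f(t)=-\log(1-it)$, as one sees from the power series and analyticity. Hence
\[
\log\Phi(s)=\frac12\int d\mu(y)\int_0^\infty\left(e^{i\tau(s_1y_1+s_2y_2)}-1\right)\tau e^{-\tau}d\tau .
\]
The choice $f(t)=|t|$ shows that $\int|y_a|\,d\mu=\frac12\tr|B_a|<\infty$, so this is of L\'evy-Khintchine form. Infinite divisibility survives centering and limits in distribution, and the conclusion extends to every pair of variables in the second Wiener chaos. We have not found this consequence stated elsewhere, but it is a short step from \cite{Hei}, to which the credit for it mainly belongs.

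\end{document}
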